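\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\spn}{\mathbf{span}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Shapiro's Theorem for subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almira and Oikhberg showed that a closed subspace $Y$ of a quasi-Banach space
contains elements whose errors of best approximation by a scheme $(A_n)$ decay
arbitrarily slowly if and only if $Y$ is far from $(A_n)$. We give a short
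elementary proof, based on a choice of signs in a geometric series. It yields
more: every non-increasing null sequence is dominated, term by term, by the
errors of some $y\in Y$. We also show that, in any Banach space, finite
codimensional subspaces are $1$-far from every scheme satisfying Shapiro's
Theorem.
\end{abstract}

\maketitle

\section{Introduction, and a plan of the paper}

Let $X$ be a real or complex quasi-Banach space. A chain
$A_0\subset A_1\subset\ldots$ of non-empty subsets of $X$ is called an
{\it approximation scheme} when
\begin{itemize}
\item[$(i)$] for each $n$ there is $K(n)\geq n$ with $A_n+A_n\subset A_{K(n)}$;
\item[$(ii)$] each $A_n$ is stable under multiplication by scalars;
\item[$(iii)$] the union of the sets $A_n$ is dense in $X$.
\end{itemize}
It is customary to ask for strict inclusions, but we have no need for this.
Put $E(x,A)=\inf_{a\in A}\|x-a\|_X$ and $E(B,A)=\sup_{b\in B}E(b,A)$. The symbols
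$S(Y)$ and $B(Y)$ stand for the unit sphere and the closed unit ball of a
quasi-normed space $Y$, and $\{\eps_n\}\searrow0$ means that $(\eps_n)_{n\geq0}$
is non-increasing and tends to $0$.

Lethargy theorems assert that the errors $E(x,A_n)$ may tend to zero as slowly
as one wishes. The first of them, due to Bernstein \cite{Be}, concerns
polynomial approximation. For a strictly increasing chain of closed subspaces
of a Banach space, and $\{\eps_n\}\searrow0$, Shapiro \cite{Sh} found $x$ with
$E(x,A_n)\neq\mathbf{O}(\eps_n)$ by a category argument, and Tjuriemskih
\cite{Tj} found $x$ with $E(x,A_n)\geq\eps_n$ for all $n$. Almira and Oikhberg
\cite{AO1} determined the approximation schemes for which Shapiro's conclusion
is valid. For such schemes in Banach spaces, they deduced Tjuriemskih's
conclusion from a theorem of Brudnyi \cite[Theorem 4.5.12]{BK}. In \cite{AO2}
they asked when $x$ can be taken in a given subspace, and introduced two notions.

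\begin{definition}
Let $(A_n)$ be an approximation scheme in $X$, and let $Y$ be a quasi-normed
space, continuously embedded into $X$.
\begin{itemize}
\item[$(a)$] $Y$ {\it satisfies Shapiro's Theorem} relative to $(A_n)$ if every
$\{\eps_n\}\searrow0$ admits $y\in Y$ with $E(y,A_n)\neq\mathbf{O}(\eps_n)$.
\item[$(b)$] $Y$ is {\it $c$-far} from $(A_n)$ if $\inf_nE(S(Y),A_n)\geq c$, and
{\it far} from $(A_n)$ if this infimum is positive.
\end{itemize}
When no other quasi-norm is specified, a subspace carries that of $X$.
\end{definition}

Their main theorem \cite[Theorem 2.2]{AO2} says that a subspace satisfying
Shapiro's Theorem is far, and that the converse holds for closed subspaces.
The converse is proved there by a gliding hump. The space is given a $p$-convex
quasi-norm, and the humps are taken in $\bigcup_nA_n$, so that each partial sum
is absorbed by a set of the scheme. The index of that set is tracked through
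the iterates of $K$, and the indices and humps are chosen together in one
recursion. The other known route, written out for $Y=X$ in
\cite[Theorem 2.2]{AO1} and for $F$-spaces in \cite[Section 2]{AA}, first
replaces $(\eps_n)$ by a majorant adapted to $K$, and then applies Baire's
theorem. For a related non-linear uniform boundedness principle, see \cite{Go}.

In Section~\ref{criterion} we prove the theorem directly from the definition of
completeness. All the indices and vectors are fixed in advance, and the element
we need is a multiple of $\sum_k\pm q^ku_k$. Only the signs have to be chosen.
Since no partial sum is ever approximated, neither $(iii)$ nor the iterates of
$K$ are used, and no renorming, majorant or category theorem is needed.
The choice of signs is the device of Sokal's proof of the uniform boundedness
theorem \cite{So}. Our observation is that it requires subadditivity for just
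two summands, which is exactly what $(i)$ provides. The same lines give
$E(y,A_n)\geq\eps_n$ for {\it all} $n$, in quasi-Banach spaces and without
Brudnyi's theorem.

Section~\ref{onefar} is a supplement, not needed for the main theorem. It gives
a short treatment of the principal result on $1$-far subspaces,
\cite[Theorem 6.2]{AO2}, and answers the question raised in
\cite[Remark 6.3]{AO2}. Results of \cite{AO1,AO2} are numbered as in the arXiv
versions.

We shall use the following facts throughout. The errors $E(x,A_n)$ do not
increase with $n$, and $E(\lambda x,A_n)=|\lambda|E(x,A_n)$ by $(ii)$. If
$C\geq1$ is a quasi-triangle constant for $X$, that is,
$\|x+x'\|\leq C(\|x\|+\|x'\|)$ for all $x,x'$, then
\begin{align}
E(x\pm x',A_{K(n)})&\leq C\big(E(x,A_n)+E(x',A_n)\big),\label{two}\\
E(x,A_n)&\leq C\big(E(x',A_n)+\|x-x'\|_X\big).\label{near}
\end{align}
To see this, take $a,a'\in A_n$, and apply the quasi-triangle inequality to
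$(x-a)\pm(x'-a')$ and to $(x'-a')+(x-x')$.

\section{The criterion for Shapiro's Theorem}\label{criterion}

In this section we prove the theorem of Almira and Oikhberg in a stronger form,
and apply it to finite codimensional subspaces.

\begin{theorem}\label{main}
Let $(A_n)$ be an approximation scheme in a quasi-Banach space $X$, and let $Y$
be a quasi-normed space, continuously embedded into $X$.
\begin{enumerate}
\item If $Y$ is not far from $(A_n)$, then it fails Shapiro's Theorem relative
to $(A_n)$.
\item If $Y$ is complete (for instance, a closed subspace of $X$) and far from
$(A_n)$, then $Y$ satisfies Shapiro's Theorem relative to $(A_n)$. In fact, for
every $\{\eps_n\}\searrow0$ there is $y\in Y$ such that
\begin{equation}\label{all}
E(y,A_n)\geq\eps_n\qquad(n=0,1,2,\ldots).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The numbers $\eps_n=E(S(Y),A_n)$ decrease to $0$, and
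$E(y,A_n)\leq\eps_n\|y\|_Y$ for all $y\in Y$.

(2) Scale the quasi-norm of $Y$ so that $\|\cdot\|_X\leq\|\cdot\|_Y$, and let
$C\geq1$ be a quasi-triangle constant for both spaces. Take
$0<c<\inf_nE(S(Y),A_n)\leq1$, and put $q=c/(3C^4)$. Fix $0=n_0<n_1<\ldots$ and
$u_1,u_2,\ldots\in S(Y)$ with
\[
\eps_{n_k}\leq q^k\eps_0,\qquad E(u_k,A_{K(n_k)})\geq c .
\]
Let $s_0=0$, and let $s_k$ be whichever of the points $s_{k-1}\pm q^ku_k$ is
farther from $A_{n_k}$ (either one, in case of a tie). These points differ by
$2q^ku_k$, so \eqref{two} gives
\[
E(s_k,A_{n_k})\geq cq^k/C .
\]
As $Cq\leq1/2$, for $m>k$ we have
$\|s_m-s_k\|_Y\leq\sum_{i\geq1}C^iq^{k+i}\leq2Cq^{k+1}$. Hence $(s_k)$ converges
to some $s\in Y$, and $\|s-s_k\|_Y\leq2C^2q^{k+1}$. By \eqref{near},
\[
E(s,A_{n_k})\geq cq^k/C^2-2C^2q^{k+1}=C^2q^{k+1}\geq q^{k+1}.
\]
Put $y=\eps_0q^{-2}s$. For $k\geq1$ and $n_{k-1}\leq n\leq n_k$,
\[
E(y,A_n)\geq E(y,A_{n_k})\geq q^{k-1}\eps_0\geq\eps_{n_{k-1}}\geq\eps_n ,
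\]
which is \eqref{all}. To obtain Shapiro's Theorem, apply \eqref{all} to the
sequence $\sqrt{\eps_n}+2^{-n}$, which is not $\mathbf{O}(\eps_n)$.
\end{proof}

\begin{remark}
Part (2) is consistent with the example of \cite[Remark 2.3]{AO2}. The subspace
considered there is far for the norm of $X$, in which it is incomplete.
\end{remark}

\begin{remark}
If one grants Baire's theorem for quasi-Banach spaces and gives up \eqref{all},
the category proof of \cite{Sh,AO1} can also be freed from the majorant. Suppose
$\eps_n>0$, and a complete $Y$ is covered by the sets
$\Gamma_m=\{y\in Y:E(y,A_n)\leq m\eps_n\text{ for all }n\}$. Then the closure of
some $\Gamma_m-\Gamma_m$ contains a ball $rB(Y)$, so \eqref{two} and
\eqref{near} give $E(S(Y),A_{K(n)})\leq2C^2m\eps_n/r\to0$. In contrast,
\eqref{all} is not a generic property. For positive $\eps_n$ it fails near every
point of $\bigcup_nA_n$, so it defines a nowhere dense subset of $X$.
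\end{remark}

The next statement contains both parts of \cite[Theorem 2.9]{AO2}, where
\eqref{all} was obtained when $X$ is a Banach space and $Y$ is closed.

\begin{corollary}
Suppose a quasi-Banach space $X$ satisfies Shapiro's Theorem relative to
$(A_n)$, and $Y$ is a finite codimensional subspace of $X$, closed or not. Then
for every $\{\eps_n\}\searrow0$ some $y\in Y$ satisfies \eqref{all}.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, the conclusion holds for $X$ itself. So it is enough to
pass from $Y+\spn[e]$ to $Y$. By $(iii)$, the numbers
$\delta_n=\eps_n+E(e,A_n)+2^{-n}$ decrease to $0$, and hence so do
$\eta_m=\max\{\sqrt{\delta_n}:K(n)\geq m\}$. Choose $y\in Y$ and a scalar
$\lambda$ with $E(y+\lambda e,A_m)\geq\eta_m$ for all $m$. By \eqref{two},
\[
\sqrt{\delta_n}\leq E(y+\lambda e,A_{K(n)})\leq C\big(E(y,A_n)+|\lambda|\delta_n\big).
\]
Thus $E(y,A_n)\geq\delta_n>\eps_n$ for large $n$. By monotonicity all the errors
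of $y$ are positive, so a large multiple of $y$ satisfies \eqref{all}.
\end{proof}

\section{Finite codimensional subspaces are $1$-far}\label{onefar}

In this section $X$ is a Banach space. Suppose it satisfies Shapiro's Theorem
relative to $(A_n)$. By \cite[Theorem 6.2]{AO2}, a finite codimensional subspace
is $1$-far from $(A_n)$ if it has the Defining Subspace Property, and it has
this property if $X$ is uniformly convex and has the Reverse Metric
Approximation Property (both properties are recalled below). We show that the
first assertion needs no geometric hypothesis, and give a brief proof of the
second.

\begin{theorem}\label{one}
Suppose a Banach space $X$ satisfies Shapiro's Theorem relative to $(A_n)$. Then
every finite codimensional subspace $Y$ of $X$ is $1$-far from $(A_n)$.
\end{theorem}

We use the classical lemma of Krein, Krasnoselskii and Milman
\cite[Lemma IV.2.3]{Ka}: if $F$ and $G$ are finite dimensional subspaces of a
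Banach space and $\dim G>\dim F$, then $E(g,F)=1$ for some $g\in S(G)$. We also
need the following fact. It is known from \cite[Section 3]{AO1} and
\cite[Theorem 3.5]{AO2}, and we include a condensed form of those arguments.

\begin{lemma}\label{riesz}
For $X$ and $(A_n)$ as in Theorem~\ref{one}, we have $E(S(X),A_n+F)=1$ for all
$n$ and all finite dimensional subspaces $F\subset X$.
\end{lemma}

\begin{proof}
Let $d_n=E(S(X),A_n)\leq1$. Approximating first a vector, and then the
remainder, gives $d_{K(n)}\leq d_n^2$. So $d=\inf_nd_n$ satisfies $d\leq d^2$.
As $d>0$ by Theorem~\ref{main}(1), all $d_n$ equal $1$.

Since $(A_n+F)$ is again an approximation scheme, by induction it suffices to
show that these equalities survive the addition of $F=\spn[e]$. If they do not,
there are $n$ and $\theta<1$ such that each $x\in S(X)$ admits $a\in A_n$ and a
scalar $\lambda$ with $\|x-a-\lambda e\|\leq\theta$. Then
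\[
E(x,A_{K(m)})\leq\theta+|\lambda|E(e,A_m)\qquad(m\geq n).
\]
If $E(e,A_n)=0$, the last term vanishes. Otherwise it tends to $0$ uniformly in
$x$, because $|\lambda|E(e,A_n)\leq\|a+\lambda e\|\leq2$. In both cases
$d_{K(m)}<1$ for large $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
As $S(Y)$ is dense in $S(\overline Y)$, we may assume that $Y$ is closed. Let
$Q:X\to X/Y$ be the quotient map, and let $\U$ be a free ultrafilter on $\N$.
In the space $\ell_\infty(X)$ of bounded sequences $z=(z_k)$, consider
\[
V=\{z:\lim\nolimits_\U Qz_k=0\},\qquad
W=\big\{z:\{k:z_k\in A_m\}\in\U\text{ for some }m\big\}.
\]
The first set is the kernel of a bounded operator into $X/Y$, so its annihilator
$V^\perp$ is finite dimensional. The second is a linear subspace, by $(i)$ and
$(ii)$.

We claim that $W^\perp$ is infinite dimensional. For each $k$,
Lemma~\ref{riesz} provides $x_k^1,x_k^2,\ldots\in S(X)$ with
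\[
E\big(x_k^j,A_k+\spn[x_k^i:i<j]\big)>1/2 .
\]
Write $x^j=(x_k^j)_k\in\ell_\infty(X)$. Any $w\in W$ has $w_k\in A_k$ for some
$k$, hence $\|\sum_{i\leq j}\lambda_ix^i-w\|\geq|\lambda_j|/2$ for all scalars
$\lambda_i$. Thus the $x^j$ are linearly independent modulo $\overline W$, and
the claim follows. By the Krein--Krasnoselskii--Milman lemma, some
$f\in S(W^\perp)$ is at distance $1$ from $V^\perp$. By the Hahn--Banach
theorem, this means that $\|f|_V\|=1$.

Now fix $n$, and put $\theta=E(S(Y),A_n)\leq1$. For $x\in X$ and $y\in Y$ we have
$E(x,A_n)\leq\|x-y\|+\theta\|y\|\leq\theta\|x\|+2\|x-y\|$, and therefore
\[
E(x,A_n)\leq\theta\|x\|+2\|Qx\| .
\]
So, if $z\in B(V)$ and $t>\theta$, the set of $k$ with $E(z_k,A_n)<t$ belongs to
$\U$. For these $k$ pick $w_k\in A_n$ with $\|z_k-w_k\|<t$, and for the others
put $w_k=z_k$. Then $w\in W$, and $|f(z)|=|f(z-w)|\leq t$. Consequently,
$1=\|f|_V\|\leq\theta$.
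\end{proof}

It remains to treat \cite[Theorem 6.2(2)]{AO2}. A closed finite codimensional
subspace $Y$ has the {\it Defining Subspace Property} if each $\eps>0$ admits
$\delta>0$ and a finite dimensional subspace $F$ such that $E(x,Y)\leq\eps$
whenever $x\in B(X)$ and $E(x,F)>1-\delta$. The space $X$ has the {\it Reverse
Metric Approximation Property} if, for each $\eta>0$, every finite dimensional
subspace is fixed pointwise by a bounded finite rank operator $u$ on $X$ with
$\|I-u\|<1+\eta$.

\begin{proposition}
In a uniformly convex Banach space $X$ with the Reverse Metric Approximation
Property, every closed finite codimensional subspace $Y$ has the Defining
Subspace Property.
\end{proposition}

\begin{proof}
Suppose the property fails for some $\eps>0$. For each pair $\alpha=(F,\delta)$
choose $x_\alpha\in B(X)$ with $E(x_\alpha,F)>1-\delta$ and
$E(x_\alpha,Y)>\eps$. Direct the pairs by increasing $F$ and decreasing $\delta$.
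Uniformly convex spaces are reflexive, so we may pass to a subnet converging
weakly to some $z$. The quotient map onto $X/Y$ has finite rank, hence
$E(z,Y)\geq\eps$.

Given $\eta>0$, take a finite rank $u$ with $uz=z$ and $\|I-u\|<1+\eta$. Then
$ux_\alpha\to z$ in norm, so $\limsup\|x_\alpha-z\|\leq1+\eta$. As $\eta$ is
arbitrary, $\limsup\|x_\alpha-z\|\leq1$. On the other hand, the midpoint
$x_\alpha-z/2$ of $x_\alpha$ and $x_\alpha-z$ has norm greater than $1-\delta$ as
soon as $z\in F$. Uniform convexity forces $z=0$, a contradiction.
\end{proof}

\end{document}
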